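# Sharp front locations and threshold dynamics in a shifting KPP–bistable environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Zhang and Zhang computed spreading speeds for a reaction–diffusion–advection equation that is KPP on the left and bistable on the right. We locate the fronts up to $o(1)$ and answer the two questions they left open. At the critical advection speed the right front lags by $(3\pi^2t)^{1/3}$ plus an explicit constant, rather than by a logarithm. For strongly negative advection we classify all solutions with compactly supported data and prove a sharp threshold. We also find the logarithmic law of "virtual blocking" and solve an open problem of Lam and Wu.

## 1. Setting and results

We study
$$u_t=u_{xx}+cu_x+f(x,u),\qquad u(0,\cdot)=u_0. \tag{1}$$
The function $v(t,y)=u(t,y-ct)$ solves $v_t=v_{yy}+f(y-ct,v)$.

As in [LZZ], $f\in C^2(\mathbb R\times[0,\infty))$ is nonincreasing in $x$, equals $f_m(u)$ for $x\le -L$, and equals $f_b(u)$ for $x\ge L$. Both $f_m$ and $f_b$ vanish at $0$ and $1$, have negative derivative at $1$, and are negative on $(1,\infty)$. Moreover:

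- $0<f_m(u)\le f_m'(0)u$ on $(0,1)$;
- $f_b<0$ on $(0,\theta)$, $f_b>0$ on $(\theta,1)$, and $f_b'(0)<0<f_b'(\theta)$.

The datum $u_0\ge0$ is continuous, compactly supported and not identically zero. We rescale so that $f_m'(0)=1$. The minimal KPP speed is then $2$. The bistable speed $c_b<2$ has the sign of $\int_0^1f_b$.

### Known results

Liang, Zhang and Zhang [LZZ] proved the following.

- For $c>-2$, the left front of $v$ is at $-2t+\frac32\ln t+O(1)$.
- For $-2<c<c_b$, the right front converges to a bistable wave. For $\max(-2,c_b)<c<2$, $u$ converges locally to a steady state.
- For $c\ge2$ and for $c=c_b>-2$, they obtain the speed of the right front. Its precise position for $c\ge2$ is left open. The case $c=c_b$ is the "virtual blocking" of [HLZ].
- For $c\le-2$, extinction holds if $c_b<0$. If $c_b>0$, large data spread and certain small data vanish. The case $c_b=0$ is left open.

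Lam and Wu [LW] found logarithmic corrections, up to $O(1)$, for the logistic equation with an increasing step environment. They list as open the case of a decreasing step moving at or above the KPP speed [LW, Table 2].

For homogeneous equations, convergence to a shifted KPP wave is due to Bramson [Br]; see also [HNRR, NRR]. Sharp bistable thresholds are due to Zlatoš [Zl] and Du–Matano [DM].

A $t^{1/3}$ law is known for the survival probability of critical branching Brownian motion with absorption [Ke, BBS]. Its sharpest form, due to Maillard and Schweinsberg [MS], contains the constants $3\pi^2$ and $3/4$ that appear below. These results concern a Dirichlet problem and use a branching structure that (1) does not have in general.

### Notation

Let $\varphi$ be the decreasing minimal KPP wave, so $\varphi''+2\varphi'+f_m(\varphi)=0$. Since $(e^s\varphi)''=O(s^2e^{-s})$, exactly one translate satisfies
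$$e^s\varphi(s)=As+O(e^{-s/2}),\qquad (e^s\varphi)'(s)=A+O(e^{-s/2})\qquad(s\to+\infty) \tag{2}$$
for some $A>0$. We use this translate.

Put $a(x)=f_u(x,0)\le1$. Let $h>0$ solve $h''=(1-a)h$ with $h(+\infty)=0$. It is convex and decreasing. Define
$$x_*=-L-h(-L)/h'(-L)>-L.$$

Let $B$ be the decreasing bistable wave: $B''+c_bB'+f_b(B)=0$ and $B(0)=\theta$. As $s\to-\infty$,
$$1-B(s)\sim b_0e^{\beta s},\qquad \beta=\tfrac12\Big(-c_b+\sqrt{c_b^2-4f_b'(1)}\Big).$$
When $c_b>0$, let $W$ be the even positive solution of $W''+f_b(W)=0$ with $W(\pm\infty)=0$.

The function $d=f-f_b\ge0$ vanishes at $u=1$, so $d_u(x,1)=0$. Only for $c=c_b$ do we assume finite-order contact:

**(N)** For some $n\ge2$ and some bounded $\kappa\not\equiv0$, $\ d(x,u)=(\kappa(x)+o(1))|u-1|^n$ as $u\to1$, uniformly in $x$.

This holds with $n=2$ whenever $f_m''(1)\ne f_b''(1)$. Under (N), set
$$\nu=(n+1)\beta+c_b>0,\qquad K=\beta b_0^{\,n+1}\,\frac{\int\kappa(x)e^{\nu x}\,dx}{\int B'(s)^2e^{c_bs}\,ds}>0 .$$

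### New results

**Theorem 1.** When $c>-2$, fix $c_0\in(-2,\min(2,c))$. The following hold as $t\to\infty$.

**(a)** If $c>-2$, there is $y_-$ such that, uniformly for $y\le c_0t$,
$$v(t,y)-\varphi\big(-y-2t+\tfrac32\ln t-y_-\big)\to0 .$$

**(b)** If $c>2$, there is $y_+$ such that, uniformly for $y\ge c_0t$,
$$v(t,y)-\varphi\big(y-2t+\tfrac32\ln t-y_+\big)\to0 .$$

**(c)** If $c=2$, then, uniformly for $y\ge c_0t$,
$$v(t,y)-\varphi\big(y-2t+(3\pi^2t)^{1/3}+\tfrac34-x_*\big)\to0 .$$

**(d)** If $c=c_b>-2$ and (N) holds, then, uniformly for $y\ge c_0t$,
$$v(t,y)-B\big(y-c_bt-\nu^{-1}\ln(\nu Kt)\big)\to0 .$$

**(e)** If $c\le-2$ and $c_b\le0$, then $v\to0$ uniformly.

**(f)** If $c\le-2$ and $c_b>0$, exactly one of the following holds:

- *extinction:* $v\to0$ uniformly;
- *transition:* $v\to W(\cdot-y_0)$ uniformly, for some $y_0$;
- *spreading:* $v(t,y)-B(|y|-c_bt-\xi_\pm)\to0$ uniformly for $\pm y\ge0$, for some $\xi_\pm$.

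Moreover, let $(u_0^\lambda)_{\lambda\ge0}$ be a family of data that is continuous in $L^\infty$, nondecreasing and injective in $\lambda$, with $u_0^0=0$. Then there is $\lambda^*\in(0,\infty]$ with extinction for $\lambda<\lambda^*$, spreading for $\lambda>\lambda^*$, and transition at $\lambda^*$ if $\lambda^*<\infty$.

Parts (b) and (c), and part (e) with $c_b=0$, answer the two open questions of [LZZ]. The positions in (c) and (d) do not depend on $u_0$.

Together with the results of [LZZ] for $|c|<2$, $c\neq c_b$, this covers every regime except the right front when $c=c_b>-2$ and (N) fails. Some condition is needed there: if $f_m=f_b$ near $1$, then $B(x-X)$ is a steady state of (1) for large $X$.

**Theorem 2.** Parts (b) and (c) hold for every bounded $u_0\ge0$, $u_0\not\equiv0$, that vanishes for large $x$, under these weaker assumptions on $f$:

- $f$ is measurable in $x$, and locally Lipschitz in $u$ uniformly in $x$;
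- $f\le f_m$, with equality for $x\le-L$;
- $|f(x,u)-a(x)u|\le Mu^2$ for $0\le u\le1$, where $a(x)=a_+<1$ for $x\ge L$.

After rescaling, this solves the problem of Lam and Wu. Consider $v_t=v_{yy}+v(r-v)$ with $r=\lambda^2>1$ for $y\le ct$ and $r=1$ for $y>ct$. Up to a constant and $o(1)$, the front is at
$$2\lambda t-\tfrac3{2\lambda}\ln t\quad\text{if }c>2\lambda,\qquad\qquad 2\lambda t-(3\pi^2t/\lambda)^{1/3}\quad\text{if }c=2\lambda .$$

Sections 2–4 use only the assumptions on $f$ in Theorem 2. Auxiliary notation is local to each section.

## 2. Tools for KPP fronts

Write $\mathcal Nu=u_t-u_{xx}-cu_x-f(x,u)$. Upper signs refer to supersolutions and lower signs to subsolutions. A continuous piecewise supersolution is a weak supersolution if its space derivative jumps downward at each junction. For subsolutions the jumps must be upward.

By comparison, $0<u\le\max(1,\|u_0\|_\infty)$ for $t>0$, and $\limsup_{t\to\infty}\sup_xu\le1$. Also,
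$$v\to1\ \text{ uniformly for }c_1t\le y\le c_2t,\qquad\text{if }-2<c_1\le c_2<\min(2,c). \tag{3}$$

This is the argument of [AW]. Widen the cone slightly. For large $R$, small multiples of $e^{-c_i\xi/2}\cos(\frac{\pi\xi}{2R})\mathbf 1_{|\xi|\le R}$, with $\xi=y-c_it$, are subsolutions at large times. So $v$ stays bounded away from zero on both edges of the cone. The same then holds inside, where constants in $(0,1)$ are subsolutions. Limits of translates along the original cone are entire KPP solutions with positive infimum, so they equal $1$.

Set $G_\pm(U)=U\mp8MU^2$ and $\eta_0=\min(\frac12,\frac1{32M})$.

**Lemma 1.** Suppose $0<U\le\eta_0$, $|U_x|\ge\frac78U$, and $\pm(U_t-U_{xx}-cU_x-aU)\ge0$. Then $\pm\mathcal NG_\pm(U)\ge0$.

*Proof.* We have $G_\pm'>0$, $0<G_\pm\le2U$ and $a\le1$. Hence
$$\pm\mathcal NG_\pm(U)\ge\pm a\,(UG_\pm'-G_\pm)+16MU_x^2-MG_\pm^2\ge\big(-8+\tfrac{49}4-4\big)MU^2\ge0.\qquad\square$$

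**Lemma 2.** For small $\varepsilon>0$ there are $R\ge16$, $e_0>0$, $\eta_\pm\in(0,\min(\eta_0,\varepsilon))$, and bounded $C^2$ functions $\psi_\pm$ on $(-\infty,R]$ with positive infimum, such that:

1. $|\psi_\pm-\varphi|\le C\varepsilon$ with $C$ independent of $\varepsilon$, and $\psi_+(-\infty)>1>\sup\psi_-$;
2. $\mp\big(\psi_\pm''+(2+e)\psi_\pm'+f_m(\psi_\pm)\big)\ge0$ for every number $e$ with $|e|\le e_0$;
3. $\psi_\pm(R)=G_\pm(\eta_\pm)$ and $\pm\psi_\pm'(R)>\pm\,\eta_\pm G_\pm'(\eta_\pm)(-1+1/R)$;
4. $\pm(\eta_\pm e^R/R-A)>0$.

*Proof.* First consider $\varphi(\cdot\mp\varepsilon)$, with $\eta_\pm$ defined by the equality in item 3. By (2), its logarithmic derivative at $R$ is $-1+(R\mp\varepsilon)^{-1}+O(e^{-R/2})$. Also $\eta_\pm G_\pm'(\eta_\pm)/G_\pm(\eta_\pm)=1+O(Re^{-R})$, and $\eta_\pm e^R/R\to Ae^{\pm\varepsilon}$ as $R\to\infty$. So items 3 and 4 hold for large $R$. Fix such an $R$.

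Choose $s_0$ with $f_m'(\varphi)\le f_m'(1)/2$ on $(-\infty,s_0]$. Let $g=1$ there. Continue $g$ as a $C^2$ function by solving $g''+2g'+f_m'(\varphi)g=f_m'(\varphi(s_0))$ for $s\ge s_0$.

Put $\psi_\pm=(\varphi\pm\delta g)(\cdot\mp\varepsilon)$. On $(-\infty,R]$,
$$\mp\big(\psi_\pm''+2\psi_\pm'+f_m(\psi_\pm)\big)\ge\tfrac12|f_m'(1)|\delta-O(\delta^2).$$
Take $\delta$ small and readjust $\eta_\pm$. The strict inequalities persist. Finally take $e_0$ small. $\square$

## 3. The critical speed: proof of (c)

We use a classical identity for a moving interval, checked by differentiation. If
$$P(t,z)=\alpha(t)\exp\Big(-\frac{\ell'(t)z^2}{4\ell(t)}\Big)\sin\frac{\pi z}{\ell(t)},$$
then
$$P_t-P_{zz}=\Big(\frac{\alpha'}\alpha+\frac{\ell'}{2\ell}+\frac{\pi^2}{\ell^2}-\frac{\ell''z^2}{4\ell}\Big)P. \tag{4}$$

Let $c=2$ and fix a small $\varepsilon\in(0,x_*+L)$. For each sign put
$$\rho=(3\pi^2t)^{1/3},\qquad \ell=\rho+\tfrac34\mp\varepsilon,\qquad z=x_*\pm\varepsilon-x,\qquad s=\ell-z .$$
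Then $\ell'=\pi^2/\rho^2$. For $t\ge t_0$, with $t_0$ large, we construct barriers $u_\pm$ in three regions.

**Front region: $s\le R$.** Set $u_\pm=\psi_\pm(s)$. This region lies in $x\le-L$, and $\ell'\to0$. Lemma 2(2) gives $\pm\mathcal Nu_\pm\ge0$.

**Middle region: $s\ge R$ and $x\le-L$.** Set $u_\pm=G_\pm(U)$ with $U=e^zP$. Choose $\alpha(t)$ so that $U=\eta_\pm$ at $s=R$:
$$\ln\alpha=\text{const}-\ell+\frac{\ell'(\ell-R)^2}{4\ell}-\ln\sin\frac{\pi R}\ell,\qquad \frac{\alpha'}\alpha=-\ell'+\frac{\ell'}\ell+O(\rho^{-4}).$$
Since $U_t-U_{xx}-2U_x-U=e^z(P_t-P_{zz})$, identity (4) gives
$$\frac{U_t-U_{xx}-2U_x-U}{U}=-\ell'+\frac{3\ell'}{2\ell}+\frac{\pi^2}{\ell^2}+O(\rho^{-4})=\pm\frac{2\pi^2\varepsilon}{\rho^3}+O(\rho^{-4}).$$
Moreover,
$$\frac{U_x}U=-1+\frac{\ell'z}{2\ell}+\frac\pi\ell\cot\frac{\pi s}\ell\le-1+\frac{\ell'}2+\frac1R\le-\frac78 .$$
So Lemma 1 applies. At $s=R$ we have $U_x/U\to-1+1/R$, so this junction has the correct sign by Lemma 2(3). At $x=-L$,
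$$\frac{U_x}U\to-1-\frac1{x_*+L\pm\varepsilon}. \tag{5}$$

**Right region: $x\ge-L$.** Let $h_+$ solve $h_+''=(1-a-\delta)h_+$, with $h_+=e^{-\mu x}$ for $x\ge L$ and $\mu=\sqrt{1-a_+-\delta}$. Let $h_->0$ solve $h_-''=(1-a)h_-$ on $[-L,L')$ with $h_-(L')=0$, and extend it by zero.

For small $\delta>0$ and large $L'$, both functions are nonnegative and nonincreasing on $[-L,\infty)$. Their logarithmic derivatives at $-L$ are as close as we wish to $h'(-L)/h(-L)=-1/(x_*+L)$.

Set $u_\pm=G_\pm(U)$ with $U=\tilde\alpha(t)e^{-x}h_\pm(x)$, where $\tilde\alpha$ makes $U$ continuous at $-L$. By (5), this junction has the correct sign. So does the corner of $u_-$ at $L'$.

We have $\tilde\alpha'/\tilde\alpha=-\ell'(1+o(1))$, which lies in $(-\delta,0)$ for large $t$. The expression $U_t-U_{xx}-2U_x-aU$ equals $(\tilde\alpha'/\tilde\alpha+\delta)U\ge0$ for the upper sign, and $(\tilde\alpha'/\tilde\alpha)U\le0$ for the lower sign. Since $U_x\le-U$, Lemma 1 applies again.

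Thus $u_+$ is a supersolution and $u_-$ a subsolution on $[t_0,\infty)\times\mathbb R$.

**Lower bound.** By (3), there is $T$ with $u(t,-t)>\sup u_-$ for $t\ge T$. As $\tau\to\infty$, $u_-(T+\tau,\cdot)\to0$ uniformly on $[-T,L']$, and it vanishes beyond $L'$. Hence, for some $\tau$,
$$u(t,x)\ge u_-(t+\tau,x)\qquad(t\ge T,\ x\ge-t).$$

**Upper bound.** The function $p=e^xu$ satisfies $p_t\le p_{xx}$ and has integrable initial value. So $p\le Ct^{-1/2}$, and $p$ has Gaussian decay at $+\infty$. For $x\ge L$ and large $t$ we have $Mu\le\delta/2$, and therefore
$$p_t\le p_{xx}-(\mu^2+\delta/2)p .$$
For any $\eta>0$, we can compare $p$ at large times with $(\eta+C_\eta e^{-\delta t/2})e^{-\mu x}$ on $x\ge L$. This shows $\sup_{x\ge L}e^{(1+\mu)x}u(t,x)\to0$.

Also $u\to0$ locally uniformly, and $\limsup_t\sup_xu\le1<\psi_+(-\infty)$. Hence $u(T',\cdot)\le u_+(t_0,\cdot)$ for some $T'$, and so
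$$u(t,x)\le u_+(t-T'+t_0,x)\qquad(t\ge T').$$

Since $\ell'\to0$, a fixed time shift changes $\ell$ by $o(1)$. For large $t$, both bounds are therefore within $C\varepsilon$ of $\varphi(x-x_*+\rho+\frac34)$. As $\varepsilon$ is arbitrary, (c) holds for $y\ge t$. By (3) it holds for $y\ge c_0t$. $\square$

## 4. Logarithmic delay: proof of (a) and (b)

We use the Dirichlet comparison of [HNRR] and the intermediate-scale matching of [NRR]. Put $p(t,r)=e^rv(t,r+2t)$. Then $p_t=p_{rr}-Vp$, where $V=1-f/v$ is bounded and nonnegative. Let
$$m_0(t)=\int_{\mathbb R}p\,dr,\qquad m_1(t)=\int_0^\infty rp\,dr .$$

The next lemma holds for every $c$. It uses only that $V\ge0$, $v\le M_0$, and $v(0,y)=0$ for $y\ge r_0$. For compactly supported data it therefore also applies to $v(t,-y)$.

**Lemma 3.** The moment $m_1(t)$ has a finite limit $m_\infty$. For $t\ge2$,
$$p(t,r)\le C(1+|r|)\,t^{-3/2}\ln^2t,\qquad m_0(t)\le Ct^{-1/2}\ln^2t,$$
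where $C$ depends only on $M_0$ and $r_0$.

*Proof.* The mass $m_0$ is nonincreasing, $m_1'\le p(t,0)$, and
$$p(t,r)\le Ct^{-1/2}e^{-(r-r_0)_+^2/4t}. \tag{6}$$
The Dirichlet heat kernel of the half-line satisfies
$$\Gamma_t(\xi,\xi')=\frac{e^{-(\xi-\xi')^2/4t}}{\sqrt{4\pi t}}\big(1-e^{-\xi\xi'/t}\big)\le\frac{\xi\xi'}{2\sqrt\pi\,t^{3/2}} .$$
The ratio of the two sides tends to $1$ when $\xi,\xi'=o(\sqrt t)$.

Fix $t$ and put $b=3\ln t$. At all times $p\le M_0e^r\le M_0t^{-3}$ on $r\le-b$. Hence, for $\tau<t$ and $r\ge-b$,
$$p(t,r)\le\frac{(r+b)\,\big(m_1(\tau)+b\,m_0(\tau)\big)}{2\sqrt\pi\,(t-\tau)^{3/2}}+M_0t^{-3}. \tag{7}$$

By (6), $m_1\le C\sqrt t$. Then (7) with $\tau=t/2$ gives $p(t,0)\le Ct^{-1}\ln t$, so $m_1\le C\ln^2t$. A second use of (7) gives $p(t,0)\le Ct^{-3/2}\ln^3t$, which is integrable. Thus $m_1$ is bounded and converges.

A third use of (7) gives the bound on $p$. The bound on $m_0$ follows from $m_0\le M_0t^{-3}+\int_{-b}^{\sqrt t}p\,dr+m_1/\sqrt t$. $\square$

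Now let $c>2$. For small $\delta>0$:

- the reaction equals $f_m(v)$ in the cone $|y-2t|\le\delta t$ at large times;
- $v(t,(2-\delta)t)\to1$, by (3).

For $c>-2$, the function $v(t,-y)$ has the same two properties. The proof below uses only these properties, Lemma 3 and $f\le f_m$. It therefore gives both (a) and (b).

**Step 1: $m_\infty>0$.** In the cone, $V\le Ce^{-r}p$. By (4),
$$P=t^{-1/2}e^{-r^2/4t+\pi^2/(\delta^2t)}\sin\frac{\pi r}{\delta t}$$
solves the heat equation on $0<r<\delta t$. It vanishes at both ends and satisfies $e^{-r}P\le Ct^{-3/2}$.

For small $\eta$, the function $\eta e^{1/\sqrt t}P$ is thus a subsolution of $p_t=p_{rr}-Ce^{-r}p^2$, and it lies below $p$ at a fixed large time. So $p\ge\eta P$ afterwards, and $m_\infty>0$.

**Step 2: matching.** We claim that
$$p(t,r)\sim\frac{m_\infty}{2\sqrt\pi}\,r\,t^{-3/2}\qquad\text{when }r\sim t^{1/4}. \tag{8}$$
Take $\tau=\sqrt t$ and $b=3\ln t$. Since $b\,m_0(\tau)\to0$, the upper bound follows from (7).

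On $[\tau,t]\times[b,\infty)$ we have $Vp\le Ct^{-3}$. Inside the cone this follows from $V\le Ce^{-r}p$, and outside it from (6). Duhamel's formula gives
$$p(t,r)\ge\int_b^{t^{1/3}}\Gamma_{t-\tau}(r-b,r'-b)\,p(\tau,r')\,dr'-Ct^{-2}.$$
By (6) and $b\,m_0(\tau)\to0$, we have $\int_b^{t^{1/3}}(r'-b)p(\tau,r')\,dr'\to m_\infty$. This proves (8).

Define $y_+$ by $Ae^{y_+}=m_\infty/(2\sqrt\pi)$, and put $s=y-2t+\frac32\ln t-y_+$. Then (8) reads
$$v=(A+o(1))\,se^{-s}\qquad\text{on the curve }s=t^{1/4}. \tag{9}$$

**Step 3: barriers for $s\le t^{1/4}$.** Let $\omega=t^{-1/3}$, $S_+=\sin$ and $S_-=\sinh$. For $Z>0$ put $\sigma=s\mp\ln(1+Z/t)$. Define $v_\pm=\psi_\pm(\sigma)$ for $\sigma\le R$. For $\sigma\ge R$ define
$$v_\pm=G_\pm(U),\qquad U=\eta_\pm e^{R-\sigma}\frac{S_\pm(\omega\sigma)}{S_\pm(\omega R)}.$$
In this step, "large $t$" is uniform in $Z$.

The frame $\sigma$ moves at speed $2+e(t)$ with $|e(t)|\le5/(2t)$. So Lemma 2(2) applies for large $t$.

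For $\sigma\ge R$ and large $t$, we have $-1\le U_\sigma/U\le-\frac78$. Also $\pm\partial_tU|_\sigma\ge0$, because $\omega$ decreases, $\xi\cot\xi$ decreases and $\xi\coth\xi$ increases. Therefore
$$\pm(U_t-U_{yy}-U)=\pm\partial_tU|_\sigma\mp e(t)U_\sigma+\omega^2U\ge0 .$$
At $\sigma=R$ we have $U_\sigma/U\to-1+1/R$. By Lemmas 1 and 2(3), $v_\pm$ are a supersolution and a subsolution of $v_t=v_{yy}+f_m(v)$.

At $\sigma=t^{1/4}$ we have $G_\pm(U)\sim(\eta_\pm e^R/R)\,\sigma e^{-\sigma}$. Recall that $U$ decreases in $\sigma$ and that $\inf\psi_+>0$. So (9) and Lemma 2(4) give $v_-\le v\le v_+$ on the curve $s=t^{1/4}$ for $t\ge T$, with $T$ independent of $Z$.

Increase $T$ so that $\sup v(T,\cdot)<\psi_+(-\infty)$ and $v(t,(2-\delta)t)>\sup\psi_-$ for $t\ge T$. Then take $Z$ so large that, at time $T$,

- $v\le v_+$ on $\{s\le t^{1/4}\}$;
- $v\ge v_-$ on $\{y\ge(2-\delta)t,\ s\le t^{1/4}\}$.

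By comparison, both inequalities persist for $t\ge T$. Since $\ln(1+Z/t)\to0$, both barriers are eventually within $C\varepsilon$ of $\varphi(s)$. For $s\ge t^{1/4}$, $v\to0$ by (6). Together with (3), this proves (a) and (b), and completes the proof of Theorem 2. $\square$

## 5. Strongly negative advection: proof of (e) and (f)

Let $c\le-2$. Write
$$v_t=v_{yy}+f_b(v)+g,\qquad 0\le g\le Cv\,\mathbf 1_{y\le-2t+L}.$$
Lemma 3, applied to $v(t,-y)$, gives
$$\|g(t)\|_2+\|g(t)\|_\infty\le\gamma(t):=C_0t^{-5/4}\qquad(t\ge2). \tag{10}$$
Here $C_0$ depends on $u_0$ only through bounds for its size and support. Comparison with $\xi'=f_b(\xi)+\gamma$ gives an extinction criterion:

**(E)** There is $T_0=T_0(C_0)$ such that $v\to0$ uniformly if $\|v(T)\|_\infty<\theta/2$ for some $T\ge T_0$.

**Barriers.** We use the barriers of Fife and McLeod [FM]. Extend $f_b$ to a $C^2$ function on $\mathbb R$. Choose small $q_0,\mu>0$ such that $f_b'\le-2\mu$ on $[-4q_0,4q_0]$ and $f_u(x,u)\le-2\mu$ for $|u-1|\le4q_0$. Since $|B'|$ is bounded below where $q_0\le B\le1-q_0$, there is $\Lambda$ with
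$$\pm\big[f_b(B\pm q)-f_b(B)\big]\le(\Lambda|B'|-2\mu)\,q\qquad(0\le q\le2q_0). \tag{11}$$
Let $q'=-\mu q+\gamma$ and $\xi'=\Lambda q$ on $[T,\infty)$, with $0\le q(T)\le q_0$ and $T$ large. By (11),
$$B\big(y-c_bt\mp\xi(t)\big)\pm q(t) \tag{12}$$
are a supersolution and a subsolution of $w_t=w_{yy}+f_b(w)\pm\gamma$. Moreover $q\to0$, and $\mu\int_T^\infty q=q(T)+\int_T^\infty\gamma<\infty$.

**Energy.** Put $F(s)=\int_0^sf_b$, $E(w)=\int(\frac12w'^2-F(w))$, and $D=v_{yy}+f_b(v)$. Write $E(t)=E(v(t))$. Gaussian decay in $y$ justifies the computation
$$E'(t)=-\int D(D+g)\le-\tfrac12\|D\|_2^2+\tfrac12\gamma^2. \tag{13}$$

### 5.1 Proof of (e)

The upper barrier (12) and its reflection give $v\le B(|y|-c_bt-\xi_\infty)+q(t)$ for some $\xi_\infty$. If $c_b<0$, this proves extinction.

If $c_b=0$, then $F\le0$ on $[0,\infty)$, so $E\ge0$. By (13), $\|D(t_k)\|_2\to0$ for some $t_k\to\infty$. Along a subsequence, $v(t_k)$ converges to a solution of $w''+f_b(w)=0$ with $0\le w\le B(|y|-\xi_\infty)$. The barrier makes this convergence uniform.

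This solution satisfies $\frac12w'^2+F(w)=0$, so $F(\max w)=0$. Since $\max w<1$ and $F<0$ on $(0,1)$, we get $w=0$. Now (E) applies. $\square$

### 5.2 Spreading

From now on $c_b>0$. Let $\theta^*\in(\theta,1)$ be the zero of $F$, and fix $\theta_1\in(\theta,\theta^*)$. We use two known facts about $w_t=w_{yy}+f_b(w)$.

- [FM, Theorem 3.2] There is $L_1$ such that a solution with compactly supported datum in $[0,1]$, exceeding $\theta_1$ on an interval of length $L_1$, converges exponentially to a diverging pair of fronts.
- [BH, Theorem 3.1] An entire solution lying between two translates of $B(y-c_bt)$ is itself such a translate.

Say that $v$ *ignites* if at some time $v>\theta_1$ on a closed interval of length $L_1$. We show that ignition implies spreading.

Since $g\ge0$, the first fact bounds $v$ from below. The ODE $\xi'=f_m(\xi)$ bounds it from above. With parabolic estimates, $|v-1|+|v_y|$ decays exponentially on $[-1,1]$.

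Let $\chi$ be a smooth cutoff, equal to $0$ for $y\le-1$ and to $1$ for $y\ge0$. Then $\tilde v=1-\chi(1-v)$ solves the bistable equation with a forcing bounded by $\gamma$, after enlarging $C_0$. The barriers (12) trap $\tilde v$ between two translates of the front, up to $o(1)$.

By the second fact, there are $t_k\to\infty$ and $\xi_+$ such that $q_k=\|\tilde v(t_k)-B(\cdot-c_bt_k-\xi_+)\|_\infty\to0$. Restart (12) at time $t_k$ from this front, with $q(t_k)=q_k$. Both $\sup q$ and $\int q$ tend to $0$ as $k\to\infty$. Hence $\tilde v-B(y-c_bt-\xi_+)\to0$ uniformly. The same argument applies to $v(t,-y)$.

### 5.3 Solutions that do not ignite

Assume that $v$ does not ignite.

**The energy is bounded below.** We adapt the weighted energy argument of Muratov and Zhong [MZ]. Let $y_1=\max\operatorname{supp}u_0$ and $z\ge y_1$. Since $f$ is nonincreasing in $x$, the function $v(t,2z-y)$ is a supersolution on $y>z$, so it dominates $v$ there. Thus $v_y\le0$ for $y\ge y_1$.

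As $v$ does not ignite, $v\le\theta_1$ for $y\ge y_1+L_1$. Hence $F(v)\le0$ there. For $\sigma>0$ it follows that
$$E_\sigma(t):=\int e^{\sigma(y-\sigma t)}\big(\tfrac12v_y^2-F(v)\big)\,dy\ge-C_\sigma e^{-\sigma^2t}.$$
For $t\ge\max(2,L)$, $g$ is supported in $y\le0$, and
$$E_\sigma'=-\int e^{\sigma(y-\sigma t)}(D+\sigma v_y)(D+\sigma v_y+g)\le\gamma^2 .$$
So $E_\sigma(t)\ge-\int_t^\infty\gamma^2$. Letting $\sigma\to0$ gives the same bound for $E(t)$. By (13), $E(t)$ has a finite limit $E_\infty$, and $\int^\infty\|D\|_2^2\,dt<\infty$.

The forcing prevents a similar reflection argument on the left. Drifting or multiple bumps are excluded instead by a one-sided Łojasiewicz inequality.

**Lemma 4.** For large $t$, $\ E(t)-E_\infty\le C\|D(t)\|_2^2$.

*Proof.* Otherwise there are $t_k\to\infty$ such that $w_k=v(t_k)$ and $D_k=D(t_k)$ satisfy
$$E(w_k)-E_\infty>k\|D_k\|_2^2. \tag{14}$$
In particular $\|D_k\|_2\to0$. We pass to subsequences freely.

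*Step 1: decomposition into bumps.* Any sequence of translates of $w_k$ has a subsequence converging in $C^1_{\rm loc}$ to a bounded nonnegative solution of $w''+f_b(w)=0$. The limit is not $1$, because $v$ does not ignite. So it is $0$, $\theta$, a periodic orbit around $\theta$, or a translate of $W$. In each case the constant $H=\frac12w'^2+F(w)$ is nonpositive.

The energy density of the limit is $w'^2-H$. Its integral over any unit interval is positive unless $w=0$. Near zero, $-F(s)\ge c_1s^2$. By compactness there is $c_2>0$ such that, for large $k$ and every unit interval $Q$,
$$\int_Q\big(\tfrac12w_k'^2-F(w_k)\big)\ge c_2\int_Q(w_k'^2+w_k^2).$$
Thus $w_k$ is bounded in $H^1(\mathbb R)$. Since $(\frac12w_k'^2+F(w_k))'=w_k'D_k$, we get $\frac12w_k'^2+F(w_k)\to0$ uniformly. So every local limit is $0$ or a translate of $W$.

Choose a maximum point $y_k^j$ in each component of $\{w_k>\theta_1\}$. Local limits centred at such points equal $W$. By the $H^1$ bound, we may assume that their number $N$ is constant. Their mutual distances tend to infinity, and
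$$\Big\|w_k-\sum_{j=1}^NW(\cdot-y_k^j)\Big\|_\infty\to0 .$$

If $N=0$, testing $w_k''+f_b(w_k)=D_k$ with $w_k$ gives $\|w_k\|_{H^1}\le C\|D_k\|_2$. Then $E_\infty=0$ and $E(w_k)\le C\|D_k\|_2^2$, contradicting (14).

If $N\ge1$, cut the line at the points $y_k^j$ and at a minimum point between each consecutive pair. After translation and reflection, each of the $2N$ pieces is an interval $(0,b_k)$, with $b_k\to\infty$ or $b_k=\infty$. On each piece, $w_k'$ vanishes at finite endpoints and $\|w_k-W\|_{L^\infty(0,b_k)}\to0$.

*Step 2: Neumann solutions.* For $H\in(F(\theta),0)$, let $T(H)$ be the half-period of the orbit $\frac12w'^2+F(w)=H$ around $\theta$. It is continuous and tends to $\infty$ as $H\uparrow0$. For large $b$, let $H_b$ be the largest root of $T(H)=b$. Then $H_b\to0$ as $b\to\infty$, and $T>b$ on $(H_b,0)$.

Let $W_b$ be the corresponding decreasing Neumann solution on $(0,b)$, and put $W_\infty=W$. Local convergence and monotonicity give $\|W_b-W\|_{L^\infty(0,b)}\to0$.

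Set $J(H)=\int_0^{\theta^*}\sqrt{2(H-F(s))_+}\,ds$. Then $J(0)=\frac12E(W)$ and $J(0)-J(H)=\int_H^0T$. The energy of $W_b$ on $(0,b)$ is $J(H_b)+b|H_b|$. Therefore
$$E_{(0,b)}(W_b)\le\tfrac12E(W),\qquad E_{(0,b)}(W_b)\to\tfrac12E(W)\quad(b\to\infty). \tag{15}$$

*Step 3: a linear estimate.* On one piece, $\rho_k=w_k-W_{b_k}$ satisfies Neumann conditions and $\rho_k''+a_k\rho_k=D_k$, where $\|a_k-f_b'(W)\|_\infty\to0$. We claim that $\|\rho_k\|_{H^1}\le C\|D_k\|_2$.

If not, normalize so that $\|\rho_k\|_{H^1}=1$ and the right side tends to $0$ in $L^2$. A local limit $\rho\in H^1(0,\infty)$ solves $\rho''+f_b'(W)\rho=0$ with $\rho'(0)=0$. Decaying solutions are multiples of $W'$, and $W''(0)\ne0$. So $\rho=0$. Outside a fixed bounded interval, $a_k\le f_b'(0)/2$. Testing the equation with $\rho_k$ now gives $\|\rho_k\|_{H^1}\to0$, which is impossible.

Since $W_b$ is a critical point of $E_{(0,b)}$ on $H^1(0,b)$, the claim gives
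$$\big|E_{(0,b_k)}(w_k)-E_{(0,b_k)}(W_{b_k})\big|\le C\|D_k\|_2^2 .$$
Sum over the pieces and use (15). We obtain $E_\infty=N\,E(W)$ and $E(w_k)\le E_\infty+C\|D_k\|_2^2$. This contradicts (14). $\square$

**Convergence.** Let $I(t)=\int_t^\infty\|D\|_2^2$. By (13) and Lemma 4, $I\le-CI'+Ct^{-3/2}$. Hence $I=O(t^{-3/2})$.

By Cauchy–Schwarz, $\int_t^{2t}\|D\|_2=O(t^{-1/4})$. Summing dyadically and using (10) gives $\int^\infty\|v_t\|_2\,dt<\infty$. So $v(t)$ converges in $L^2$. It also converges uniformly, since $v_y$ is bounded for $t\ge1$.

The limit is a nonnegative $L^2$ solution of $w''+f_b(w)=0$, so it is $0$ or a translate of $W$. This proves the trichotomy.

### 5.4 The sharp threshold

Spreading is equivalent to ignition, which is an open condition on $\lambda$. Extinction is open by (E), because $C_0$ is locally bounded in $\lambda$. By comparison, the extinction set is $[0,\lambda_1)$ and the spreading set is $(\lambda_2,\infty)$, with $0<\lambda_1\le\lambda_2\le\infty$.

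Suppose two values $\lambda<\lambda'$ both give transition. The two limits are ordered translates of $W$, so they are the same translate $W(\cdot-y_0)$. The difference $z=v^{\lambda'}-v^\lambda>0$ solves $z_t=z_{yy}+k(t,y)z$, with $k\to f_b'(W(\cdot-y_0))$ locally uniformly.

The operator $\partial_y^2+f_b'(W)$ has the sign-changing null function $W'$. So its principal Dirichlet eigenvalue on a large interval is positive. Comparison with the corresponding eigenfunction shows that $z$ grows exponentially, which is impossible. Hence $\lambda_1=\lambda_2$, and (f) is proved. $\square$

## 6. Virtual blocking: proof of (d)

Let $c=c_b>-2$ and $\delta=c-c_0>0$. The region $y\ge c_0t$ is $x\ge-\delta t$. We keep the constants $q_0,\mu,\Lambda$ of (11), decreasing $\mu$ and increasing $\Lambda$ when needed.

**Step 1: $u\to1$ behind the front.** By (3), $w=(1-v)_+$ satisfies $w_t\le w_{yy}-2\mu w$ at large times in a cone around $y=c_0t$. For small $\eta$ and large $T$, consider the box $(1-\eta)T\le t\le T$, $|y-c_0T|\le\eta T$. There, by comparison,
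$$w\le e^{-2\mu(t-T+\eta T)}+2e^{-\sqrt{2\mu}\,\eta T}\cosh\big(\sqrt{2\mu}\,(y-c_0T)\big).$$
So $w$ decays exponentially along the ray. After decreasing $\mu$, for every large $T$,
$$u(t,-\delta t)\ge1-q_0e^{-\mu(t-T)}\qquad(t\ge T). \tag{16}$$
Since $f\ge f_b$, we can use the lower barrier (12) with $\gamma=0$, $q(T)=q_0$ and $\xi(T)$ large. It gives $u\ge B(x+\xi_\infty)-o(1)$ uniformly for $x\ge-\delta t$.

The solution of (1) starting from the subsolution $B(\cdot+\xi_\infty)$ increases to a steady state $S\le1$. Every limit of time translates of $u$ lies above $B(\cdot+\xi_\infty)$ at all times, and hence above $S$.

We show that $S\equiv1$. Otherwise $X^*=\sup\{X:S\ge B(\cdot-X)\}$ is finite. By (N), no translate of $B$ is stationary, so $S>B(\cdot-X^*)$. For $X$ slightly larger than $X^*$, the difference $B(\cdot-X)-S$ is negative on a large compact interval and has nonpositive upper limits at $\pm\infty$.

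At a positive maximum outside that interval, both functions would lie in $[0,q_0]$ or both in $[1-q_0,1]$. This is impossible, because $f_b$ is strictly decreasing on these intervals and $f\ge f_b$. So $S\ge B(\cdot-X)$, contradicting the definition of $X^*$.

We conclude that
$$u\to1\quad\text{uniformly on }[-\delta t,R],\ \text{ for every }R. \tag{17}$$

**Step 2: almost stationary fronts.** We construct a slow manifold in the spirit of [CP]. Let $\mathcal L=\partial_s^2+c\partial_s+f_b'(B)$ and $\mathcal H=L^2(e^{cs}ds)$, with inner product $\langle\cdot,\cdot\rangle$. Note that $B'\in\mathcal H$ and $B'e^{cs}\in L^1$.

It is classical that $0$ is an isolated simple eigenvalue of $\mathcal L$, with eigenfunction $B'$, both on bounded continuous functions and on $\mathcal H$ (see [He, §5.4] and [FM]). Thus, for bounded continuous $r$, the problem
$$\mathcal L\rho+\sigma B'=-r,\qquad\langle\rho,B'\rangle=0$$
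has a unique solution with $\rho$ bounded and $\sigma\in\mathbb R$. It satisfies
$$\sigma=\frac{\langle r,|B'|\rangle}{\langle B',B'\rangle},\qquad\|\rho\|_{C^2}\le C\|r\|_\infty,\qquad\|\rho\|_{\mathcal H}\le C\|r\|_{\mathcal H}.$$
The inverses in the two spaces agree, since they are given by the same variation-of-constants formula.

For large $X$, we solve this problem with
$$r=\mathcal R:=f_b(B+\rho)-f_b(B)-f_b'(B)\rho+d(s+X,B+\rho).$$
For small $\|\rho\|_\infty$,
$$|\mathcal R|\le C\rho^2+Ce^{n\beta s}\mathbf 1_{s\le L-X},\qquad|\partial_\rho\mathcal R|+|\partial_X\mathcal R|\le C\big(\|\rho\|_\infty+e^{-\beta X}\big).$$
The contraction principle gives a solution $(\rho_X,\sigma(X))$ that is $C^1$ in $X$, with $\|\rho_X\|_{C^2}+\|\partial_X\rho_X\|_\infty\to0$ as $X\to\infty$. Applying the $\mathcal H$ estimate to the iterates, starting from zero, gives
$$\|\rho_X\|_{\mathcal H}^2\le Ce^{-(2n\beta+c)X}=o(e^{-\nu X}).$$
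By (N), for each $\eta>0$ and all large $X$,
$$\big|\mathcal R-\kappa(s+X)(1-B)^n\big|\le\eta\,e^{n\beta s}\mathbf 1_{s\le L-X}+C_\eta\rho_X^2 .$$
Insert this into the formula for $\sigma$, and use $|B'|\sim\beta b_0e^{\beta s}$ at $-\infty$. We obtain
$$\sigma(X)=(K+o(1))\,e^{-\nu X}. \tag{18}$$

The function $\Psi_X(x)=(B+\rho_X)(x-X)$ satisfies
$$\Psi_X''+c\Psi_X'+f(x,\Psi_X)=\sigma(X)\,|B'(x-X)|,\qquad\partial_X\Psi_X=|B'(x-X)|+o(1),$$
where $o(1)$ is uniform in $x$ as $X\to\infty$. It is a bounded stationary subsolution, so comparison with $\xi'=f_m(\xi)$ gives $\Psi_X\le1$.

For large $X$, inequality (11) also holds with $f(x,\Psi_X\pm q)-f(x,\Psi_X)$ on the left, by the same proof. Values near or below $0$ occur only for $x\ge L$, where $f=f_b$.

**Step 3: barriers.** Fix $\varepsilon\in(0,K/(2\Lambda))$. For $t\ge T$ define
$$u_\pm=\Psi_{X(t)}\pm q,\qquad q=q_0e^{-\mu(t-T)}+\varepsilon e^{-\nu X},\qquad X'=\sigma(X)\pm\Lambda q,\qquad X(T)=X_0 .$$
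If $X_0$ is large, then (18) gives $X\ge X_0-\Lambda q_0/\mu$ and $|X'|\le C_\varepsilon q$. Also $q\le2q_0$ and $q'\ge-\mu q-o(1)|X'|$. Here $o(1)$ tends to $0$ as $X_0\to\infty$, independently of $T$. Therefore
$$\pm\mathcal Nu_\pm\ge q'+2\mu q-o(1)|X'|\ge(\mu-o(1))\,q\ge0 .$$

For the upper barrier, first take $T$ with $u(T,\cdot)\le1+q_0/2$, and then take $X_0$ large. Since $u(T,+\infty)=0$, we get $u\le u_+$ on $\mathbb R$ at time $T$, and hence for all $t\ge T$.

For the lower barrier, first fix a large $X_0$, and then take $T$ large. By (16), (17) and $\Psi_X\le1$, comparison gives $u\ge u_-$ for $t\ge T$ and $x\ge-\delta t$.

Finally, $Y=e^{\nu X}$ solves
$$Y'=\nu\big(\sigma(X)e^{\nu X}\pm\Lambda\varepsilon\big)\pm\nu\Lambda q_0e^{-\mu(t-T)}Y .$$
The coefficient of $Y$ is integrable. So (18) gives first $Y\to\infty$, and then $Y/t\to\nu(K\pm\Lambda\varepsilon)$. Thus $q\to0$ and
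$$X(t)=\nu^{-1}\ln\big(\nu(K\pm\Lambda\varepsilon)t\big)+o(1).$$
Letting $\varepsilon\to0$ proves (d), and completes the proof of Theorem 1. $\square$
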